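\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\eps}{\varepsilon}

\title[Shape exclusion in DLA]{Rigidity and shape exclusion in\\ diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the origin of $\Z^d$, repeatedly add a site chosen according to harmonic measure from infinity. This is \textit{diffusion-limited aggregation} (DLA). It is expected to be fractal, but it is not known that its radius after $n$ steps exceeds $n^{1/d}$ by more than a constant factor. Dembo and Junge recently ruled out the limit shapes that DLA would fill completely. Which shapes could it fill at a lower density?

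We prove that, in every dimension $d\geq 2$ and at every positive density, a convex shape which DLA fills uniformly must be an ellipsoid, and hence a ball if it is deterministic. Without any assumption on the density, we prove that no polytope is a Hausdorff limit shape. We do not rule out the ball.

These results follow from two statements which do not presuppose a limit shape. First, if the infinite aggregate has a positive density, then every subsequential scaling limit of DLA is an ellipsoid or is flat. Second, the number of steps at which the aggregate has a corner obeys a bound whose exponent, in the plane, is the one predicted by Turkevich and Scher. We also show that planar DLA meets every sector of angle $2\pi/3$. The proofs rest on an estimate, valid down to logarithmic scales, for an odometer which records the future of the process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
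\tableofcontents

\section{Introduction}\label{sec: intro}

\subsection{Limit shapes of diffusion-limited aggregation}

Fix $d \geq 2$, let $(S_j)_{j \geq 0}$ be simple random walk on $\Z^d$, and denote the origin by $o$. For a finite set $A \subset \Z^d$, let $\partial A$ be the set of sites outside $A$ with a neighbor in $A$, and put $\overline A = A \cup \partial A$. If $\tau_A$ is the first time at which the walk belongs to $A$, then the harmonic measure of $A$ is
\[ \H_A (y) = \lim_{|x| \to \infty} \P_x \big( S_{\tau_A} = y \bigm\vert \tau_A < \infty \big). \]
The limit exists by \cite[Sections 6.5 and 6.6]{LL}. The following process is due to Witten and Sander \cite{WS}.

\begin{definition}[Diffusion-limited aggregation]
Let $A_1 = \{o\}$. Given $A_1, \dots, A_n$, sample $X_{n+1} \in \partial A_n$ from $\omega_n = \H_{\overline A_n}$ and set $A_{n+1} = A_n \cup \{X_{n+1}\}$. The radius of $A_n$ is $R_n = \max_{x \in A_n} |x|$, and the infinite aggregate is $A_\infty = \bigcup_n A_n$.
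\end{definition}

Upper bounds on the radius go back to Kesten \cite{Kes87,Kes90}; see \cite{LS} for another approach. In the plane, almost surely,
\begin{equation}\label{eq: kesten}
\limsup_{n \to \infty} n^{-2/3} R_n < \infty .
\end{equation}
Much less is known in the opposite direction. Counting sites gives $R_n \geq c n^{1/d}$, and it is an open problem to show that
\begin{equation}\label{eq: conj}
R_n / n^{1/d} \to \infty .
\end{equation}
The simplest way for \eqref{eq: conj} to fail is for DLA to have a limit shape. There are two natural meanings of this term.

\begin{definition}
Let $K \subset \R^d$ be a compact set of positive volume. We call $K$ a Hausdorff limit shape if $n^{-1/d} A_n \to K$ in Hausdorff distance. We call it a uniform limit shape if $n^{-1} \sum_{x \in A_n} \delta_{n^{-1/d} x}$ converges weakly to the uniform distribution on $K$.
\end{definition}

The best result on limit shapes is that of Dembo and Junge \cite{DJ}. They proved that the edge boundary of $A_n$ has order $n$. They deduced that, almost surely, a positive fraction of $A_n$ lies outside $n^{1/d} K$, for every compact $K$ of unit volume. Their argument detects microscopic vacancies, so it does not apply to a large shape which DLA fills at a low density. Our first result applies to shapes of every volume.

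\begin{theorem}\label{thm: shapes}
Almost surely, the following hold for every compact set $K \subset \R^d$ of positive volume.
\begin{enumerate}
\item If $K$ is a Hausdorff limit shape, then the convex hull of $K$ has a $C^1$ boundary.
\item If $K$ is a uniform limit shape, and if $K$ is convex or contains $o$ in its interior, then $K$ is an ellipsoid up to a null set.
\end{enumerate}
\end{theorem}

Throughout, ellipsoids are solid, with nonempty interior. The theorem excludes the diamond, the cube, and all other polytopes, in both senses and at every density. The set $K$ may depend on the realization. If the set in (2) is deterministic, then it inherits the symmetries of $\Z^d$, so it is a ball about the origin.

\begin{remark}
Our results stop short of \eqref{eq: conj}, and they do not exclude a ball of low density. The proofs use the fact that DLA follows the equation of Laplacian growth at large scales, and a growing ball solves that equation. The hypothesis on $K$ in (2) has a similar source. The equation also has self-similar solutions which consist of petals meeting at the origin \cite{AMZ}.
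\end{remark}

Each part of Theorem \ref{thm: shapes} has a counterpart in which no convergence is assumed. By a \textit{scaling limit} of DLA, we mean a Hausdorff limit of $A_n/R_n$ along a subsequence, which may be random. We say that $A_\infty$ has \textit{density} $\rho$ if $r^{-d} |A_\infty \cap rQ|$ tends to $\rho$ times the volume of $Q$ as $r \to \infty$, for every box $Q \subset \R^d$.

\begin{theorem}\label{thm: ell}
Almost surely, if $A_\infty$ has a positive density, then every scaling limit of DLA is an ellipsoid or is contained in a hyperplane.
\end{theorem}

In words, the density of the final cluster constrains the shape of the cluster at all large times. Scaling limits are connected, so in the plane the alternatives are an ellipse and a segment. A single nonconvex scaling limit, such as the cross suggested by simulations \cite{GB}, would therefore show that planar DLA has no positive density.

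The counterpart of the first part of Theorem \ref{thm: shapes} is quantitative.

\begin{definition}
For $\alpha \in (0,\pi)$, a cone of aperture $\alpha$ with apex $p$ is a set of the form
\[ \big\{ x \in \R^d : (x-p) \cdot e \leq - |x-p| \cos (\alpha/2) \big\}, \]
where $e$ is a unit vector. A compact set has an $(\alpha,s)$-corner if it is contained in a cone of aperture $\alpha$ whose apex is within distance $s$ of the set. It has a corner if it has an $(\alpha,0)$-corner for some $\alpha < \pi$.
\end{definition}

\begin{theorem}\label{thm: corner}
Let $\alpha \in (0,\pi)$ and $\frac{\pi}{2\pi - \alpha} < \gamma < 1$. There is a constant $C$ such that, almost surely, for all sufficiently large $r$ and every $s \in [\log r, r]$,
\[ \big| \big\{ n : \text{$R_n \leq r$ and $A_n$ has an $(\alpha,s)$-corner} \big\} \big| \leq C r^d (s/r)^{1-\gamma}. \]
\end{theorem}

For example, if planar DLA has a $(\pi/2,\log R_n)$-corner at a positive fraction of the steps up to time $n$, then $R_n \geq n^{3/5 - o(1)}$. The corresponding dimension of $5/3$ was derived heuristically by Turkevich and Scher \cite{TS}. The relation between the angle of a tip and the rate of growth is due to them and to Ball, Brady, Rossi, and Thompson \cite{BBRT}, and C.~Bishop has discussed it in lectures on the convex hull of planar DLA. Theorem \ref{thm: corner} proves one direction of this relation. It allows the corner to be blunted at any scale $s \geq \log r$ and to change direction, and it holds in every dimension.

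\begin{corollary}\label{cor: radius}
Almost surely, each of the following conditions implies \eqref{eq: conj}.
\begin{enumerate}
\item Every scaling limit of DLA has a corner.
\item $A_n/R_n$ converges to a set whose convex hull is not a body with $C^1$ boundary.
\end{enumerate}
\end{corollary}

Our next result limits the gaps between the arms of the infinite aggregate. It is a rigorous form of a screening heuristic for arms; see \cite{Ball}.

\begin{theorem}\label{thm: gap}
Let $d = 2$. Almost surely, if $A_\infty$ is disjoint from an open sector of angle $\theta \in (0,2\pi)$, then $\sum_{n \geq 2} R_n^{-\pi/\theta} < \infty$. Consequently, $A_\infty$ almost surely meets every open sector of angle $2\pi/3$, wherever its apex lies.
\end{theorem}

\subsection{The odometer of the future}

Denote the discrete Laplacian by $\LL F(x) = \frac{1}{2d} \sum_{y \sim x} (F(y) - F(x))$. Let $g$ be the Green function of the walk if $d \geq 3$, and the negative of its potential kernel if $d = 2$, so that $\LL g = - \1_{\{o\}}$. We define
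\begin{equation}\label{eq: odometer}
G_k (x) = \sum_y \omega_k (y) \big( g(y) - g(x-y) \big) \quad \text{and} \quad u_m (x) = \sum_{k \geq m} G_k (x).
\end{equation}
The function $G_k$ is the Green function of the complement of $\overline A_k$ with pole at infinity. It is nonnegative and vanishes on $\overline A_k$ (Lemma \ref{lem: green}). In the plane, $G_k(x)$ is the expected number of visits to $x$ by the walk which deposits $X_{k+1}$. We therefore call $u_m$ the \textit{odometer} after time $m$. Write $B(z,s)$ for the set of sites within distance $s$ of $z$.

\begin{theorem}\label{thm: odometer}
There is a constant $C$ such that, almost surely, every $u_m$ is finite and the following holds for all sufficiently large $r$. For every $m \geq 1$, $z \in A_m \cap B(o,r)$, and $s \in [\log r, r]$, there is a function $w$ on $B(z,2s)$ which satisfies
\begin{enumerate}
\item $\LL w = \1_{A_\infty \setminus A_m}$ on $B(z,s)$;
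\item $|w(x) - w(x')| \leq C s |x-x'|$ for $x,x' \in B(z,s)$; and
\item $|u_m - w| \leq C s \log r$ on $B(z,2s)$.
\end{enumerate}
In particular, after increasing $C$,
\begin{equation}\label{eq: quad}
u_m \leq C s^2 \quad \text{on $B(z,s)$.}
\end{equation}
\end{theorem}

The cancellation behind this estimate is known. In the continuum, it is Richardson's conservation of harmonic moments \cite{Ric}. Mineev-Weinstein and Mainieri \cite{MM} observed it in simulations of DLA, and Dembo and Junge \cite{DJ} used it as a martingale identity. The passage from an odometer to an obstacle problem follows the approach of Levine and Peres \cite{LP} to internal aggregation. In Hele-Shaw flow, the analogue of Theorem \ref{thm: ell} is the fact that a bubble which grows to fill all of space is an ellipsoid \cite{DF}.

\subsection*{Organization}
Section \ref{sec: overview} explains the arguments informally. In Section \ref{sec: odometer}, we prove Theorem \ref{thm: odometer}, which is the only step that uses the randomness of DLA. Section \ref{sec: corners} combines it with a lower bound on $G_k$ in a sector, to prove Theorems \ref{thm: corner} and \ref{thm: gap} and Corollary \ref{cor: radius}. Section \ref{sec: ell} takes scaling limits of the odometer and proves Theorems \ref{thm: ell} and \ref{thm: shapes}. Some standard estimates are deferred to the appendix.

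\section{Conceptual overview}\label{sec: overview}

\subsection{Why the odometer is at most quadratic}

The Laplacian of $u_m(x)$ is the sum, over all future steps, of the conditional probability that $x$ is added. Each site is added at most once. Consequently, after averaging over a ball of radius $s$, this Laplacian is close to the density of future particles, which is at most one. A nonnegative function with bounded Laplacian can grow only quadratically away from a zero, and $u_m$ vanishes on all of $A_m$. This is \eqref{eq: quad}. The argument requires no information about the local geometry of the aggregate.

\subsection{Corners and ellipsoids}

Suppose that the aggregate has radius $r$ and lies in a wedge whose edge is within distance $s$ of it. At a point just beyond the edge, each step contributes at least $r^{2-d} (s/r)^\gamma$ to the odometer, up to a constant factor. Here, $\gamma < 1$ depends on the angle of the wedge. By \eqref{eq: quad}, the aggregate must outgrow the wedge within about $r^d (s/r)^{2-\gamma}$ steps. It can advance by a distance $s$ in a given direction only about $r/s$ times before its radius exceeds $r$. The product of these quantities is the bound of Theorem \ref{thm: corner}.

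Now suppose that $A_\infty$ has density $\rho > 0$. The rescaled odometer converges to a nonnegative function which vanishes on the scaling limit, and whose Laplacian is a positive constant elsewhere. Such a function is a global solution of the obstacle problem. These solutions have been classified, and a zero set of positive, finite volume must be an ellipsoid.

\section{Odometer estimates}\label{sec: odometer}

This section proves Theorem \ref{thm: odometer}. We first compare the sites which are added with the harmonic measures from which they are drawn. We then apply the comparison to truncations of $g$.

\subsection{Preparation for the proof of Theorem \ref{thm: odometer}}

The letters $c$ and $C$ denote positive, finite, deterministic constants, which may change from line to line. They may depend on $d$ and on the angles and exponents in the statement at hand. We write $\omega_k (h) = \sum_y \omega_k (y) h(y)$.

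By \cite[Theorems 4.3.1 and 4.4.4]{LL}, there are constants $a_d > 0$ and $\kappa$ such that
\begin{equation}\label{eq: asymp}
g(x) = \Gamma (|x|) + O(|x|^{-d}), \quad \text{where} \quad \Gamma (t) = \begin{cases} -\frac{2}{\pi} \log t - \kappa & \text{if $d=2$,} \\ a_d\, t^{2-d} & \text{if $d \geq 3$.} \end{cases}
\end{equation}
We will also use Harnack's inequality and the difference estimate \cite[Theorems 6.3.8 and 6.3.9]{LL}, in the following combined form. If $F$ is nonnegative and harmonic on $B(z,9s)$, then
\begin{equation}\label{eq: harnack}
|F(x) - F(x')| \leq C F(z)/s \quad \text{for neighbors $x,x' \in B(z,2s)$.}
\end{equation}

The next two lemmas are standard and are proved in the appendix.

\begin{lemma}\label{lem: green}
The function $G_k$ is nonnegative, vanishes on $\overline A_k$, and satisfies $\LL G_k = \omega_k$. Moreover, if $r \geq C$ and $R_k \leq r$, then
\begin{equation}\label{eq: far}
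G_k (x) \geq c r^{2-d} \quad \text{for $|x| \geq 4r$.}
\end{equation}
\end{lemma}

For a site $z$ and an integer $s \geq 2$, we define test functions by
\begin{equation}\label{eq: test}
h_x (y) = \big( g(x-y) - g(s e_1) \big) \1_{B(z,9s)} (y),
\end{equation}
where $e_1$ is the first coordinate vector. The subtraction of $g(se_1)$ removes a logarithm when $d=2$.

\begin{lemma}\label{lem: test}
If $x,x' \in B(z,9s)$ are neighbors, then
\[ \|h_x\|_1 \leq C s^2, \quad \|h_x\|_2 \leq C s, \quad \text{and} \quad \|h_x - h_{x'}\|_1 \leq C s. \]
\end{lemma}

For a finitely supported function $h$ on $\Z^d$, define the discrepancy
\[ D_n (h) = \sum_{k=1}^{n-1} \big( h(X_{k+1}) - \omega_k (h) \big). \]

\begin{lemma}\label{lem: disc}
For every nonzero, finitely supported $h$ and every $t > 0$,
\[ \P \Big( \sup_n |D_n (h)| > (2t + 1) \|h\|_2 \Big) \leq 2 e^{-t}. \]
\end{lemma}

The bound is uniform in time because the $X_k$ are distinct. However many steps are taken, the sum of the $h(X_k)^2$ is at most $\|h\|_2^2$.

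\begin{proof}[Proof of Lemma \ref{lem: disc}]
By scaling, we may assume that $\|h\|_2 = \frac12$, so that $|h| \leq \frac12$. The process
\[ M_n = \prod_{k=1}^{n-1} \frac{1 + h(X_{k+1})}{1 + \omega_k (h)} \]
is a positive martingale with mean one. For $|a| \leq \frac12$, we have $a - a^2 \leq \log (1+a) \leq a$. Hence
\[ \log M_n \geq D_n (h) - \sum_{k=1}^{n-1} h(X_{k+1})^2 \geq D_n (h) - \tfrac14 . \]
By the maximal inequality, $\sup_n M_n$ exceeds $e^t$ with a probability of at most $e^{-t}$. Outside this event, $\sup_n D_n (h) \leq t + \frac14$. We conclude by applying the same bound to $-h$.
\end{proof}

\begin{lemma}\label{lem: finite}
Almost surely, for every $m$, the function $u_m$ is finite and $\LL u_m = \sum_{k \geq m} \omega_k$.
\end{lemma}

\begin{proof}
Lemma \ref{lem: disc} with $h = \1_{\{y\}}$ shows that, almost surely, $\nu (y) = \sum_{k \geq 1} \omega_k (y)$ is finite for every $y$. Let $F = \sum_{k=m}^N G_k$. By Lemma \ref{lem: green}, $F \geq 0$, $F(o) = 0$, and $\LL F \leq \nu$. For neighbors $y$ and $y'$, it follows that
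\[ F(y') \leq 2d \big( F(y) + \nu (y) \big). \]
Iterating along a path from the origin bounds $F$ at each site, uniformly in $N$. Now let $N \to \infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: odometer}}

After rounding $r$ and $s$ up, it suffices to consider integers $r$ and $s$ with $\frac12 \log r \leq s \leq r$. For a given $r$, there are at most $C r^{2d+1}$ choices of $z \in B(o,r)$, $s \leq r$, and $x \in B(z,9s)$. Apply Lemma \ref{lem: disc} to each of the corresponding functions \eqref{eq: test}, with $t = (2d+3) \log r$. By Lemma \ref{lem: test} and the Borel--Cantelli lemma, almost surely, for all sufficiently large $r$ and all of these choices,
\begin{equation}\label{eq: all disc}
\sup_n |D_n (h_x)| \leq C s \log r .
\end{equation}

Fix $m$, $s$, and $z \in A_m \cap B(o,r)$. Define
\[ H(x) = u_m (x) + \sum_{k \geq m} \omega_k (h_x), \quad W(x) = \sum_{y \in A_\infty \setminus A_m} h_x (y), \quad \text{and} \quad w = H - W. \]
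As a function of $x$, the quantity $h_x (y)$ has Laplacian $-\1_{\{y\}}$ for each $y \in B(z,9s)$. By Lemma \ref{lem: finite}, $H$ is therefore harmonic on $B(z,9s)$, while $\LL W = - \1_{A_\infty \setminus A_m}$ there. This proves (1).

Since $A_\infty \setminus A_m$ consists of the sites $X_{k+1}$ with $k \geq m$, we have
\[ u_m (x) - w(x) = \lim_{n \to \infty} \big( D_n (h_x) - D_m (h_x) \big). \]
By \eqref{eq: all disc}, the bound in (3) holds on all of $B(z,9s)$.

It remains to prove (2). Lemma \ref{lem: test} gives $|W| \leq C s^2$ on $B(z,9s)$. Together with (3) and $\log r \leq 2s$, this yields a constant $C_1$ such that
\[ |H - u_m| \leq C_1 s^2 \quad \text{on $B(z,9s)$.} \]
Now $u_m \geq 0$, and $u_m (z) = 0$ because $z \in A_m$. So $H + C_1 s^2$ is a nonnegative harmonic function on $B(z,9s)$, whose value at $z$ is at most $2 C_1 s^2$. By \eqref{eq: harnack}, $H$ changes by at most $Cs$ across each edge of $B(z,2s)$. By Lemma \ref{lem: test}, so does $W$. Any two sites $x,x' \in B(z,s)$ are joined in $B(z,2s)$ by a path of length at most $\sqrt{d}\, |x-x'|$, which proves (2).

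Lastly, \eqref{eq: quad} follows from (2), (3), and $u_m (z) = 0$. \qed

For the rest of the paper, we fix a realization for which the conclusions of Theorem \ref{thm: odometer} hold. The remaining arguments are deterministic, apart from one use of \eqref{eq: kesten}.

\section{Corners and gaps}\label{sec: corners}

\subsection{A lower bound in an empty sector}

Given $p \in \R^d$ and orthonormal vectors $e$ and $e'$, let $\varrho \geq 0$ and $\vartheta \in (-\pi,\pi]$ be the polar coordinates of the planar point $\big( (x-p) \cdot e, (x-p) \cdot e' \big)$. For $\gamma > \frac12$, define
\[ \Sec = \Big\{ x \in \R^d : \varrho > 0 \ \text{ and } \ |\vartheta| < \frac{\pi}{2\gamma} \Big\}. \]
This is the product of a planar sector of angle $\pi/\gamma$ with $\R^{d-2}$.

\begin{lemma}\label{lem: sector}
For each $\gamma > \frac12$, there are constants $c$ and $t_0$ with the following property. Suppose that $\overline A_k$ is disjoint from $\Sec$, that $R_k \leq r$ and $|p| \leq r$, and that $t_0 \leq t \leq r$. Then every site $x$ within distance $\sqrt d$ of $p + te$ satisfies
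\[ G_k (x) \geq c\, r^{2-d} (t/r)^\gamma . \]
\end{lemma}

The natural function with which to compare $G_k$ is $\varrho^\gamma \cos (\gamma \vartheta)$, which is harmonic in the continuum. We add a term of lower order to make it subharmonic on the lattice.

\begin{proof}[Proof of Lemma \ref{lem: sector}]
Fix $\beta$ with $|\gamma - 1| < \beta < \gamma$. Put $\vartheta_0 = \frac{\pi}{2\gamma}$, and choose $\vartheta_1 > \vartheta_0$ smaller than each of $\pi$, $\frac{\pi}{2\beta}$, and $3 \vartheta_0$. For a constant $\varrho_0$ to be chosen, let
\[ F = \varrho^\gamma \cos (\gamma \vartheta) - \varrho^{\gamma - 1} \cos (\beta \vartheta) - \varrho_0^\gamma . \]
Where $\varrho \geq 1$ and $|\vartheta| \leq \vartheta_1$, the fourth derivatives of $F$ are $O(\varrho^{\gamma - 4})$ and
\[ \Delta F = \big( \beta^2 - (\gamma-1)^2 \big) \varrho^{\gamma - 3} \cos (\beta \vartheta) \geq c \varrho^{\gamma - 3}. \]
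Consider the finite set
\[ \Omega = \big\{ y \in \Z^d : \varrho > \varrho_0, \ |\vartheta| < \vartheta_0, \ |y| < 4r \big\}. \]
If $\varrho_0$ is large, then $|\vartheta| \leq \vartheta_1$ within unit distance of $\Omega$, and Taylor's theorem gives
\[ \LL F = \tfrac{1}{2d} \Delta F + O(\varrho^{\gamma - 4}) \geq 0 \quad \text{on $\Omega$.} \]
We fix such a $\varrho_0$.

A site $y \in \partial \Omega$ satisfies $\varrho \leq \varrho_0$, or $\vartheta_0 \leq |\vartheta| \leq \vartheta_1$, or $|y| \geq 4r$. In the first two cases, $F(y) \leq 0 \leq G_k (y)$. In the third, $F(y) \leq (6r)^\gamma$, and $G_k (y) \geq c r^{2-d}$ by \eqref{eq: far}, provided that $t_0$ is large. Because $\Omega$ is disjoint from $\overline A_k$, the function $G_k$ is harmonic on $\Omega$. The maximum principle gives
\[ G_k \geq c r^{2-d} (6r)^{-\gamma} F \quad \text{on $\Omega$.} \]
If $t_0$ is large, then $x \in \Omega$ and $F(x) \geq \frac12 t^\gamma$, which completes the proof.
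\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Suppose that $A_\infty$ is disjoint from an open sector of angle $\theta$. Move the sector into itself along its axis, by a distance of $2/\sin (\theta/2)$. The translated sector is disjoint from every $\overline A_k$. Apply Lemma \ref{lem: sector} to it with $\gamma = \pi/\theta$, $t = t_0$, and $r = R_k$. We obtain a site $x$, independent of $k$, such that $G_k (x) \geq c R_k^{-\pi/\theta}$ for all sufficiently large $k$. Since $u_1 (x) = \sum_k G_k (x)$ is finite, the first claim follows.

For $\theta = 2\pi/3$, Kesten's bound \eqref{eq: kesten} shows that $R_k^{-3/2}$ is eventually at least a positive multiple of $1/k$. The series diverges, which proves the second claim.
\end{proof}

\subsection{The time spent in a wedge}

The next result compares the lower bound of Lemma \ref{lem: sector} with the upper bound \eqref{eq: quad}.

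\begin{proposition}\label{prop: wedge}
Let $\phi \in (0,\pi)$ and $\gamma = \frac{\pi}{\pi + \phi}$. There is a constant $C$ such that the following holds for all sufficiently large $r$ and every $s \in [\log r, 3r]$. Let $\xi_1$ and $\xi_2$ be unit vectors at angle $\phi$. Suppose that $m \leq N$, that $R_N \leq r$, and that some $z \in A_m$ satisfies
\begin{equation}\label{eq: wedge}
(y - z) \cdot \xi_i \leq s \quad \text{for all $y \in A_N$ and $i \in \{1,2\}$.}
\end{equation}
Then
\[ N - m + 1 \leq C r^d (s/r)^{2 - \gamma}. \]
\end{proposition}

\begin{proof}
Let $e$ and $e'$ be the unit vectors in the directions of $\xi_1 + \xi_2$ and $\xi_1 - \xi_2$, and put
\[ p = z + \frac{s+1}{\cos (\phi/2)}\, e. \]
By \eqref{eq: wedge}, every $y \in \overline A_N$ satisfies $(y-p) \cdot \xi_i \leq 0$ for both values of $i$. The set of points which violate one of these inequalities is $\Sec$, because $\frac{\pi}{2\gamma} = \frac{\pi + \phi}{2}$. So $\overline A_k$ is disjoint from $\Sec$ for every $k \leq N$.

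Let $x$ be a site nearest to $p + se$. There is a constant $L \geq 1$ such that $|x - z| \leq Ls$ and $|p| \leq 4Lr$. Apply Lemma \ref{lem: sector} with $t = s$, and \eqref{eq: quad} with $Ls$ in the place of $s$, replacing $r$ by $4Lr$ in both. This gives
\[ (N - m + 1)\, c\, r^{2-d} (s/r)^\gamma \leq \sum_{k=m}^N G_k (x) \leq u_m (x) \leq C s^2, \]
which rearranges to the claimed bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm: corner}}

The direction of a corner may change from one step to the next. We address this by following the extent of the aggregate in finitely many directions.

Define $\phi$ by $\gamma = \frac{\pi}{\pi + \phi}$. The hypothesis on $\gamma$ says that $0 < \phi < \pi - \alpha$. Hence every spherical cap of angular radius $\frac{\pi - \alpha}{2}$ contains, in its interior, two unit vectors at angle $\phi$. By compactness, there is a finite set $\Xi$ of unit vectors which contains such a pair for every such cap. Define
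\[ \Sigma_n = \sum_{\xi \in \Xi} \, \max_{y \in A_n} \, y \cdot \xi . \]
Each summand is nonnegative and nondecreasing in $n$, and $\Sigma_n \leq |\Xi| r$ when $R_n \leq r$. We partition $\{n : R_n \leq r\}$ into intervals according to the value of $\lfloor \Sigma_n / s \rfloor$. There are at most $Cr/s$ of them.

Consider an interval which contains a time with an $(\alpha,s)$-corner. Let $m$ be the first such time, and let $N$ be the last time in the interval. The set $A_m$ lies in a cone of aperture $\alpha$, defined by a unit vector $e$ and an apex $p$, and some $z \in A_m$ satisfies $|z - p| \leq s$. If $\xi$ is within an angle $\frac{\pi - \alpha}{2}$ of $e$, then $(y - p) \cdot \xi \leq 0$ throughout the cone. Choose two such vectors $\xi_1, \xi_2 \in \Xi$ at angle $\phi$. Then $(y - z) \cdot \xi_i \leq s$ for $y \in A_m$.

Since $\Sigma_N - \Sigma_m < s$, the condition \eqref{eq: wedge} holds with $2s$ in the place of $s$. By Proposition \ref{prop: wedge}, at most $C r^d (s/r)^{2-\gamma}$ times in this interval have an $(\alpha,s)$-corner. Multiplying by the number of intervals proves the theorem. \qed

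\subsection{Proof of Corollary \ref{cor: radius}}

Suppose that \eqref{eq: conj} fails. Then there are $\delta > 0$ and $n_j \to \infty$ such that $r_j = R_{n_j}$ satisfies
\begin{equation}\label{eq: dense}
n_j \geq \delta r_j^d .
\end{equation}
We will show that neither condition holds.

\textbf{The first condition.} Let $\alpha_i = \pi - 1/i$. By Theorem \ref{thm: corner} and \eqref{eq: dense}, for each $i \geq 1$ there is $\eps_i > 0$ such that, for all sufficiently large $j$, at most $2^{-i-2} n_j$ of the times $n \leq n_j$ have an $(\alpha_i, \eps_i r_j)$-corner. For each $I$, we can therefore find $j \geq I$ and a time $m_I \in [n_j/2, n_j]$ which has none of these corners with $i \leq I$. Because $R_{m_I} \leq r_j$, the set $A_{m_I}/R_{m_I}$ has no $(\alpha_i,\eps_i)$-corner for $i \leq I$.

Let $K$ be a Hausdorff limit of these sets along a subsequence, and suppose that $K$ has an $(\alpha,0)$-corner. By translating the cone along its axis, we see that any set within Hausdorff distance $\eps$ of $K$ has an $(\alpha, C\eps)$-corner. It then has an $(\alpha_i, C\eps)$-corner whenever $\alpha_i \geq \alpha$. For a fixed such $i$ and small $\eps$, this contradicts the choice of $m_I$. So $K$ is a scaling limit without a corner.

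\textbf{The second condition.} Suppose that $A_n/R_n \to K$. By \eqref{eq: dense}, $K$ has positive volume, so its convex hull has nonempty interior. If the boundary of the hull is not $C^1$, then it has a point with two distinct supporting hyperplanes. Let $\xi_1$ and $\xi_2$ be their outer unit normals, and let $\phi \in (0,\pi)$ be the angle between them. The boundary point is a convex combination of points of $K$, so some $q \in K$ maximizes both $y \cdot \xi_1$ and $y \cdot \xi_2$ over $y \in K$.

Fix $\eps \in (0,1)$ and let $s = \eps r_j$. Partition the times in $[n_j/2, n_j]$ into at most $2/\eps$ intervals according to the value of $\lfloor R_n / s \rfloor$. Let $m$ and $N$ be the first and last times in one of them. If $j$ is large, then some $z \in A_m$ is within distance $s$ of $R_m q$, and every $y \in A_N$ is within distance $s$ of $R_N K$. Since $|q| \leq 1$,
\[ (y - z) \cdot \xi_i \leq (R_N - R_m)\, q \cdot \xi_i + 2s \leq 3s. \]
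Applying Proposition \ref{prop: wedge} to each interval, with $\gamma = \frac{\pi}{\pi + \phi} < 1$, we find that
\[ \tfrac12 n_j \leq C \eps^{1-\gamma} r_j^d \quad \text{for all sufficiently large $j$.} \]
When $\eps$ is small, this contradicts \eqref{eq: dense}. \qed

\section{Rigidity at positive density}\label{sec: ell}

We now prove Theorems \ref{thm: ell} and \ref{thm: shapes}. We first show that rescaled odometers have limits, and then identify the limits when the density is constant.

\subsection{Scaling limits of the odometer}

For $A \subseteq \Z^d$ and $r > 0$, denote
\[ \mu [A, r] = r^{-d} \sum_{x \in A} \delta_{x/r} . \]
Along any sequence $r_j \to \infty$, measures of this form have vague subsequential limits. Each limit has a density with values in $[0,1]$, and we use the same symbol for the measure and its density. Let $[x]$ denote a site nearest to $x \in \R^d$.

\begin{proposition}\label{prop: limit}
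Let $r_j \to \infty$ and $n_j \geq 1$. Suppose that $\mu [A_\infty, r_j] \to \sigma$ and $\mu [A_{n_j}, r_j] \to \mu$ vaguely. Then, along a subsequence, the functions
\[ v_j (x) = r_j^{-2} u_{n_j} ([r_j x]) \]
converge locally uniformly to a function $v \in C^1 (\R^d)$ which satisfies
\begin{equation}\label{eq: limit}
0 \leq v(x) \leq C |x|^2 \quad \text{and} \quad \Delta v = 2d (\sigma - \mu).
\end{equation}
Moreover, $v(x) = 0$ whenever $\mathrm{dist} (x, A_{n_j}/r_j) \to 0$. In particular, $v$ vanishes on the support of $\mu$.
\end{proposition}

\begin{proof}
Fix $L > 0$. Apply Theorem \ref{thm: odometer} with $m = n_j$, $z = o$, and $r = s = L r_j$, and call the resulting function $w_j$. By (2) and (3) of that theorem,
\[ |v_j (x) - v_j (x')| \leq C L |x - x'| + o(1) \quad \text{uniformly for $|x|, |x'| \leq L/2$.} \]
Since $v_j (o) = 0$, the Arzel\`a--Ascoli argument gives a subsequence which converges locally uniformly to a continuous function $v \geq 0$. Taking $x' = o$ and $L = 2|x|$ gives the quadratic bound. Because $u_{n_j}$ vanishes on $A_{n_j}$, the limit vanishes at every limit of points of $A_{n_j}/r_j$.

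To find the Laplacian, let $\varphi$ be a smooth function supported in $\{|x| < L/2\}$, and put $\varphi_j (y) = \varphi (y/r_j)$. Summation by parts and (1) of Theorem \ref{thm: odometer} give
\[ r_j^{-d} \sum_y \big( r_j^{-2} w_j (y) \big) \big( r_j^2 \LL \varphi_j (y) \big) = r_j^{-d} \sum_{y \in A_\infty \setminus A_{n_j}} \varphi_j (y). \]
By (3), the left-hand side converges to $\frac{1}{2d} \int v \, \Delta \varphi$. The right-hand side converges to $\int (\sigma - \mu) \varphi$. This proves the equation in \eqref{eq: limit} in the sense of distributions. Its right-hand side is bounded, so $v$ belongs to $W^{2,p}_{\mathrm{loc}}$ for every finite $p$, and hence to $C^1$ \cite[Chapter 9]{GT}.
\end{proof}

\subsection{The zero set of the limit}

A global solution of the obstacle problem is a nonnegative function $v \in W^{2,p}_{\mathrm{loc}} (\R^d)$, for all finite $p$, such that $\Delta v = \1_{\{v > 0\}}$. We will use two facts about such a function.
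\begin{itemize}
\item It is convex. This is due to Caffarelli \cite{Caf}; see also \cite[Chapter 5]{PSU}.
\item If $\{v = 0\}$ is bounded and has nonempty interior, then it is an ellipsoid. See Sakai \cite{Sak} for $d = 2$, and DiBenedetto and Friedman \cite{DF} and Friedman and Sakai \cite{FS} for general $d$. This is also the bounded case of the classification in \cite{EFW}.
\end{itemize}

\begin{lemma}\label{lem: zero}
In the setting of Proposition \ref{prop: limit}, suppose that $\sigma$ is a constant $\rho > 0$ and that $\mu$ has finite mass. Let $Z = \{v = 0\}$. If $\mu \neq 0$, then $Z$ is an ellipsoid and $\mu = \rho \1_Z$. If $\mu = 0$, then $Z$ is a proper linear subspace of $\R^d$.
\end{lemma}

A priori, the aggregate at time $n_j$ could occupy a region at a density below $\rho$, with the remaining particles arriving later. The first step of the proof shows that this does not happen.

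\begin{proof}[Proof of Lemma \ref{lem: zero}]
The second derivatives of a function in $W^{2,p}_{\mathrm{loc}}$ vanish almost everywhere on its zero set, by two applications of \cite[Lemma 7.7]{GT}. So \eqref{eq: limit} implies that $\mu = \rho$ almost everywhere on $Z$. The support of $\mu$ is contained in $Z$, so $\mu = \rho \1_Z$. Consequently, $v/(2d\rho)$ is a global solution of the obstacle problem, and $Z$ is closed and convex.

If $\mu \neq 0$, then the volume of $Z$ is positive and finite. A convex set with this property is bounded and has nonempty interior, so $Z$ is an ellipsoid.

If $\mu = 0$, then $v - \rho |x|^2$ is harmonic and grows at most quadratically, so $v$ is a polynomial of degree two. Because $v \geq 0$ and $v(o) = 0$, it is a positive semidefinite quadratic form. It is not identically zero, so its zero set is a proper subspace.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: ell} and \ref{thm: shapes}}

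\begin{proof}[Proof of Theorem \ref{thm: ell}]
Suppose that $A_\infty$ has density $\rho > 0$ and that $A_{n_j}/R_{n_j} \to K$. Let $r_j = R_{n_j}$. Then $\mu [A_\infty, r_j] \to \rho$, and, after passing to a subsequence, $\mu [A_{n_j}, r_j]$ converges to a finite measure $\mu$ supported in $K$. By Proposition \ref{prop: limit},
\[ \mathrm{supp}\, \mu \subseteq K \subseteq Z. \]
We apply Lemma \ref{lem: zero}. If $\mu \neq 0$, then $Z$ is an ellipsoid which equals the support of $\mu$, so $K = Z$. If $\mu = 0$, then $K$ lies in a proper subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: shapes}]
If $K$ is a Hausdorff limit shape, then $R_n/n^{1/d}$ has a positive, finite limit, and $A_n/R_n$ converges to a dilate of $K$. Part (1) is therefore a consequence of Corollary \ref{cor: radius}.

For part (2), let $K$ be a uniform limit shape, let $\rho$ be the reciprocal of its volume, and take $r_j = j^{1/d}$. For each integer $L \geq 1$,
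\[ \mu [A_{L^d j}, r_j] \to \mu_L = \rho \1_{LK} . \]
By a diagonal argument, there is a subsequence along which $\mu [A_\infty, r_j]$ converges to some $\sigma$ and, for every $L$, the rescaled odometers after time $L^d j$ converge to a function $v_L$, as in Proposition \ref{prop: limit}.

\textbf{Case 1.} Suppose that $K$ contains an open ball $U$ about the origin. Then $v_L$ vanishes on $LU$, so \eqref{eq: limit} gives $\sigma = \mu_L = \rho$ there. Since $L$ is arbitrary, $\sigma = \rho$ everywhere. Lemma \ref{lem: zero} applies to $v_1$ and shows that $K$ is an ellipsoid up to a null set.

\textbf{Case 2.} Suppose that $K$ is convex and that the origin is not in its interior. We will reach a contradiction. The set $K$ lies in a closed half-space whose boundary contains the origin, and so does the convex hull $K'$ of $K \cup 2K$. Denote the complementary open half-space by $\Pi$.

Because $u_m$ decreases with $m$, the function $V = v_1 - v_2$ is nonnegative. It belongs to $C^1$ and vanishes at the origin, so $\nabla V(o) = 0$. Its Laplacian $2d (\mu_2 - \mu_1)$ is supported in $K'$ and has positive integral. In particular, $V$ is not compactly supported. Since $V$ is nonnegative and harmonic on the connected set $\R^d \setminus K'$, it is positive there, and hence on $\Pi$. Hopf's lemma now shows that the normal derivative of $V$ at the origin is nonzero, which is the desired contradiction.
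\end{proof}

\appendix

\section{Proofs of auxiliary lemmas}

\subsection{The Green function with pole at infinity}

\begin{proof}[Proof of Lemma \ref{lem: green}]
Let $A = \overline A_k$. The identity $\LL G_k = \omega_k$ follows from $\LL g = -\1_{\{o\}}$.

If $d \geq 3$, then the last-exit decomposition \cite[Section 6.5]{LL} gives
\[ \P_x (\tau_A < \infty) = \mathrm{cap} (A) \sum_y \omega_k (y)\, g(x-y). \]
Since $o \in A$, we obtain $G_k (x) = \P_x (\tau_A = \infty)/\mathrm{cap} (A)$, which is nonnegative and vanishes on $A$.

If $d = 2$ and $x \in A$, then $F(y) = g(y) - g(x-y)$ is harmonic off $A$ and tends to zero at infinity. By optional stopping, $F(y)$ is the expectation of $F(S_{\tau_A})$ for the walk from $y$. Letting $|y| \to \infty$ gives $G_k (x) = \omega_k (F) = 0$. Off $A$, the function $G_k$ is harmonic and tends to infinity, so it is nonnegative by the minimum principle.

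To prove \eqref{eq: far}, let $y \in A \subseteq B(o,r+1)$ and $|x| \geq 4r$. Because $g$ is superharmonic, $g(y)$ is at least the minimum of $g$ on $\partial B(o,r+1)$. By \eqref{eq: asymp},
\[ g(y) - g(x-y) \geq \Gamma (r+2) - \Gamma (3r-1) - C r^{-d} \geq c r^{2-d} \]
when $r$ is large. Averaging with respect to $\omega_k$ gives \eqref{eq: far}.
\end{proof}

\subsection{Bounds on the test functions}

\begin{proof}[Proof of Lemma \ref{lem: test}]
For $|y| \leq 18 s$, the asymptotics \eqref{eq: asymp} imply that
\[ |g(y) - g(s e_1)| \leq C s^{1/2} (1 + |y|)^{3/2 - d}. \]
When $d = 2$, this uses $\log a \leq 2 \sqrt{a}$ for $a \geq 1$. The sum of the right-hand side over $|y| \leq 18s$ is at most $C s^2$, and so is the sum of its squares. This proves the first two bounds. For neighbors $y$ and $y'$, \eqref{eq: asymp} also gives
\[ |g(y) - g(y')| \leq C (1 + |y|)^{1-d}. \]
The sum of this bound over $|y| \leq 18s$ is at most $Cs$, which proves the third.
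\end{proof}

\end{document}
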